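\documentclass[a4paper,12pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\rn}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the persistence criterion for endemic equilibria in weakly connected patches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An epidemic model on isolated patches may have many steady states in which some patches are endemic and the rest are free of disease. Knipl and R\"ost proved that such a steady state survives weak travel exactly when no disease free patch with reproduction number above one can be reached from an endemic patch. Their proof follows the higher derivatives of the steady state through the travel network. We give a short proof in which the branch of steady states is never differentiated. Evaluating the transmission matrices at the perturbed steady state turns the equations of the infected classes into a linear identity. Necessity follows by applying this identity along one path, and sufficiency by summing a geometric series. The series also gives the order of magnitude of the infection in each patch, and the argument needs only a $C^1$ model.
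\end{abstract}

\section{Introduction}

A compartmental epidemic model can have several endemic equilibria. Under backward bifurcation this happens even when the reproduction number is below one (see \cite{gumel} for a survey). If the population lives in several isolated regions, every choice of one equilibrium per region is a steady state of the whole system. Many of these states have zero components. An arbitrarily small amount of travel may make such a component negative, and then the steady state loses its biological meaning.

The continuation of equilibria from zero to small migration goes back at least to Karlin and McGregor \cite{karlin} and Levin \cite{levin}. For a wide class of epidemic models, Knipl and R\"ost \cite{KR} determined which nondegenerate equilibria, stable or not, stay nonnegative. An equilibrium is lost if and only if one of its disease free regions has reproduction number greater than one and is reachable from one of its endemic regions. Related studies treat a two-patch vaccination model \cite{KPR} and single species models with Allee effects \cite{KR16}.

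The only earlier proof of this criterion that we know is the original one. It differentiates the equilibrium equations with respect to the mobility parameter, up to $r-1$ times for $r$ regions. Regions with a direct link from an endemic region are handled first. For the others, four inductive arguments locate the first nonzero derivative and determine its sign \cite[6.3--6.6]{KR}. (Statement numbers refer to the arXiv version of \cite{KR}.)

Our aim is to show that these derivatives can be avoided. We fix a small mobility parameter and treat the transmission matrices, evaluated at the perturbed equilibrium, as known coefficients. What remains is a linear problem. Its sign properties come from strict inequalities that hold without travel and therefore persist.

The model, the terminology and the criterion are due to Knipl and R\"ost. Lemma \ref{lem:xz} below and the case $\alpha=0$ of Lemma \ref{lem:sign} correspond to their Lemmas 4.4 and 5.3, and both are proved here. Viewing an endemic equilibrium as a null vector of a matrix evaluated at that equilibrium is a common device. Following positivity along paths is classical in the study of nonnegative solutions of linear Z-matrix equations by Carlson \cite{carlson}, Victory \cite{victory}, and Hershkowitz and Schneider \cite{HS}. We use none of their theorems. Our only external tools are the implicit function theorem and the two standard facts stated in section \ref{sec:dfe}.

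Sections \ref{sec:model} and \ref{sec:dfe} fix the setting. Section \ref{sec:ee} derives the linear identity, section \ref{sec:irred} establishes the signs, and section \ref{sec:main} proves the criterion. Section \ref{sec:more} recovers the accompanying results of \cite{KR}.

\section{Model formulation}\label{sec:model}

Inequalities between vectors or matrices are meant entrywise, so $u>0$ says that every component of $u$ is positive. In region $i\in\{1,\dots,r\}$, the vectors $x^i\in\R^n$, $y^i\in\R^m$ and $z^i\in\R^k$ list the infected, susceptible and removed classes. For $w\in\{x,y,z\}$, the rates of travel from region $j$ to region $i$ form the matrix $\alpha C_w^{ij}$. Here $\alpha\geq0$ is the mobility parameter, $C_w^{ij}\geq 0$ is diagonal, and $C_w^{ii}=0$. With $O_w^i=\sum_j C_w^{ji}$, the model of \cite{KR} is
\begin{equation}\label{model}\tag{$T_i$}
\begin{aligned}
\frac{\ud}{\ud t}x^i&=\mathcal F^i x^i-V^ix^i-\alpha O_x^ix^i+\alpha\sum_j C_x^{ij}x^j,\\
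\frac{\ud}{\ud t}y^i&=g^i-\operatorname{diag}(y^i)\mathcal B^ix^i-\alpha O_y^iy^i+\alpha\sum_j C_y^{ij}y^j,\\
\frac{\ud}{\ud t}z^i&=Z^ix^i-D^iz^i-\alpha O_z^iz^i+\alpha\sum_j C_z^{ij}z^j.
\end{aligned}
\end{equation}
The matrix $V^i$ is a nonsingular M-matrix, that is, its off-diagonal entries are nonpositive and $(V^i)^{-1}\geq0$. The matrix $Z^i$ is nonnegative, and $D^i$ is diagonal with positive diagonal entries.

The recruitment term $g^i$ and the transmission matrices $\mathcal B^i$ and $\mathcal F^i$ depend on $(x^i,y^i,z^i)$, and $\mathcal F^i\geq0$ at nonnegative states. We assume that these functions are $C^1$ near the equilibrium under study. At the boundary of the nonnegative cone this means, as usual, that they have $C^1$ extensions. No sign condition is placed on the extensions.

\section{Disease free equilibrium and local reproduction numbers}\label{sec:dfe}

When $\alpha=0$, region $i$ is assumed to have a unique disease free equilibrium $(0,y_0^i,0)$, with $y_0^i>0$. Put $F^i=\mathcal F^i(0,y^i_0,0)\geq0$. The local reproduction number is the spectral radius $\rn^i=\rho(F^i(V^i)^{-1})$. Let $s^i$ be the largest real part of an eigenvalue of $F^i-V^i$. We use the following facts.

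\begin{itemize}
\item[(F1)] \emph{Perron--Frobenius theorem} \cite[Chapter 2]{BP}. If $N\geq0$ is a square matrix, then $\rho(N)$ is an eigenvalue with a left eigenvector $w\geq0$, $w\ne0$. If $N$ is irreducible, meaning that each entry is positive in at least one of $I,N,N^2,\dots$, then $w>0$.
\item[(F2)] \emph{Threshold property} \cite[proof of Theorem 2]{vdDW}. The numbers $s^i$ and $\rn^i-1$ have the same sign.
\end{itemize}

Fix $c>0$ so large that $N^i=cI+F^i-V^i\geq0$ for all $i$. By (F1), $\rho(N^i)=c+s^i$, and there is a vector $w^i\geq0$, $w^i\neq0$, such that
\begin{equation}\label{eq:perron}
(w^i)^T(F^i-V^i)=s^i(w^i)^T .
\end{equation}
Irreducibility depends only on the off-diagonal entries, so $V^i-F^i$ is irreducible exactly when $N^i$ is. In that case $w^i>0$.

\section{Endemic equilibria}\label{sec:ee}

Let $EE^0=(\hat x^i,\hat y^i,\hat z^i)_{i=1}^r$ be a nonnegative equilibrium for $\alpha=0$. As in \cite{KR}, each region is of one of two types:
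\begin{itemize}
\item \emph{EAT} (endemic in the absence of traveling), if $\hat x^i>0$ and $\hat y^i>0$;
\item \emph{DFAT} (disease free in the absence of traveling), if it is at $(0,y_0^i,0)$.
\end{itemize}
If both types occur, $EE^0$ is called a \emph{boundary endemic equilibrium}.

We keep the assumption of \cite{KR} that the Jacobian of $(T_1)$--$(T_r)$ at $\alpha=0$ and $EE^0$ is invertible. The implicit function theorem then gives a neighborhood $U$ of $EE^0$ which, for small $\alpha$, contains exactly one equilibrium
\[
f(\alpha)=\bigl(x^i(\alpha),y^i(\alpha),z^i(\alpha)\bigr)_{i=1}^r .
\]
The function $f$ is continuous and $f(0)=EE^0$. The question is whether $f(\alpha)\geq0$.

Throughout, ``for small $\alpha$'' means on an interval $[0,\alpha^*)$, where $\alpha^*>0$ is reduced finitely many times. By continuity, for small $\alpha$ we have $y^i(\alpha)>0$ in every region and $x^i(\alpha)>0$ in every EAT region.

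\begin{lemma}\label{lem:identity}
Let $i$ be DFAT. Then $\rn^i\neq1$, and for small $\alpha$ the matrix
\[
G^i(\alpha)=\Bigl(V^i+\alpha O_x^i-\mathcal F^i\bigl(x^i(\alpha),y^i(\alpha),z^i(\alpha)\bigr)\Bigr)^{-1}
\]
exists, depends continuously on $\alpha$, and satisfies $G^i(0)=(V^i-F^i)^{-1}$ and
\begin{equation}\label{eq:key}
x^i(\alpha)=\alpha\,G^i(\alpha)\sum_j C_x^{ij}x^j(\alpha).
\end{equation}
\end{lemma}

\begin{proof}
Since $\hat x^i=0$, the rows of the Jacobian that belong to $x^i$ consist of the block $F^i-V^i$ and zeros. This block is therefore invertible. Its eigenvalue $s^i$ is nonzero, so $\rn^i\neq1$ by (F2). Invertibility persists for small $\alpha$, and \eqref{eq:key} is the first equation of \eqref{model} at the equilibrium $f(\alpha)$.
\end{proof}

\begin{lemma}\label{lem:xz}
For small $\alpha$, if $x(\alpha)=(x^i(\alpha))_{i=1}^r\geq0$, then $f(\alpha)\geq0$.
\end{lemma}

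\begin{proof}
Only $z=z(\alpha)$ has to be checked. The third equations of \eqref{model} read $z=a+\alpha Qz$, where the blocks
\[
a^i=(D^i+\alpha O_z^i)^{-1}Z^ix^i(\alpha),\qquad Q^{ij}=(D^i+\alpha O_z^i)^{-1}C_z^{ij}
\]
are nonnegative. For small $\alpha$ we have $\alpha\|Q\|<1$, hence $z=\sum_{\ell\geq0}\alpha^\ell Q^\ell a\geq0$.
\end{proof}

\section{The role of irreducibility}\label{sec:irred}

Irreducibility makes the relevant inequalities strict, so that they carry over from $\alpha=0$ to small positive $\alpha$.

\begin{lemma}\label{lem:sign}
Let $i$ be DFAT, with $V^i-F^i$ irreducible. For small $\alpha$, the following holds for all vectors $u\geq0$, $u\neq0$. If $\rn^i<1$, then $G^i(\alpha)u>0$. If $\rn^i>1$, then $G^i(\alpha)u$ has a negative component.
\end{lemma}

\begin{proof}
If $\rn^i<1$, then $\rho(N^i)=c+s^i<c$, and irreducibility gives
\begin{equation}\label{eq:sub}
G^i(0)=(cI-N^i)^{-1}=\sum_{\ell\geq0}c^{-\ell-1}(N^i)^\ell>0 .
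\end{equation}
If $\rn^i>1$, then $s^i>0$, and \eqref{eq:perron} gives
\begin{equation}\label{eq:super}
(w^i)^TG^i(0)=-(w^i)^T/s^i<0 .
\end{equation}
By continuity, for small $\alpha$ we still have $G^i(\alpha)>0$ in the first case and $(w^i)^TG^i(\alpha)<0$ in the second. Multiplying by $u$ proves both claims.
\end{proof}

\section{Persistence of equilibria on an arbitrary network}\label{sec:main}

\begin{definition}
Write $j\to i$ if $C_x^{ij}\neq0$. A \emph{route} of length $\ell\geq1$ is a sequence $i_0\to i_1\to\dots\to i_\ell$ in which $i_0$ is EAT and $i_1,\dots,i_\ell$ are DFAT, with repetitions allowed. A DFAT region is \emph{reachable} if some route ends in it.
\end{definition}

This is the same as being reachable from an EAT region in the sense of \cite{KR}, because a path can be restarted at the last EAT region it visits. In this section we assume that $V^i-F^i$ is irreducible in every reachable DFAT region. In \cite[section 6]{KR} this is assumed in all DFAT regions.

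\begin{theorem}\label{th:lost}
If some reachable DFAT region has $\rn^i>1$, then $x(\alpha)$ has a negative component for every small $\alpha>0$.
\end{theorem}

\begin{proof}
Fix a small $\alpha>0$ and suppose that $x(\alpha)\geq0$. Let $j\to i$ be a step of a route, with $x^j(\alpha)>0$. Then $u=\sum_hC_x^{ih}x^h(\alpha)$ is nonnegative and nonzero, and $\alpha G^i(\alpha)u=x^i(\alpha)\geq0$ by \eqref{eq:key}. Lemma \ref{lem:sign} forces $\rn^i<1$ and $x^i(\alpha)>0$. Every route starts with $x^{i_0}(\alpha)>0$, so this applies to each of its steps in turn. Thus all reachable DFAT regions have $\rn^i<1$, contrary to the hypothesis.
\end{proof}

\begin{theorem}\label{th:kept}
If every reachable DFAT region has $\rn^i<1$, then $f(\alpha)\geq0$ for every small $\alpha>0$. Moreover, $x^i(\alpha)>0$ in the reachable DFAT regions, and $x^i(\alpha)=0$ in the other DFAT regions.
\end{theorem}

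\begin{proof}
Define a block matrix $P=P(\alpha)$ and a block vector $b=b(\alpha)$ by
\[
P^{ij}=G^i(\alpha)C_x^{ij},\quad b^i=0\quad(i\text{ DFAT}),\qquad\quad
P^{ij}=0,\quad b^i=x^i(\alpha)\quad(i\text{ EAT}).
\]
By \eqref{eq:key}, $x(\alpha)=b+\alpha Px(\alpha)$. Since $P$ is continuous, $\alpha\|P\|<1$ for small $\alpha$, and so $x(\alpha)=\sum_{\ell\geq0}\alpha^\ell P^\ell b$. For a DFAT region $i$, expanding the matrix products gives
\begin{equation}\label{eq:routes}
x^i(\alpha)=\sum_{\ell\geq1}\alpha^\ell\sum_{i_0\to\dots\to i_\ell=i}
P^{i_\ell i_{\ell-1}}\cdots P^{i_1i_0}\,x^{i_0}(\alpha),
\end{equation}
where the inner sum runs over the routes of length $\ell$ ending in $i$.

If $i$ is not reachable, the sum is empty and $x^i(\alpha)=0$, whatever the value of $\rn^i$. If $i$ is reachable, the sum is nonempty. All DFAT regions on a route are reachable, so by Lemma \ref{lem:sign} each factor $P^{i_pi_{p-1}}$ maps positive vectors to positive vectors. Hence every term is positive and $x^i(\alpha)>0$. Lemma \ref{lem:xz} now gives $f(\alpha)\geq0$.
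\end{proof}

Since $\rn^i\neq1$ in DFAT regions, the two theorems cover all cases. Together they give the main result of \cite{KR}, stated there as Corollary 6.7.

\begin{corollary}[Knipl--R\"ost criterion]\label{cor:main}
Let $EE^0$ be a boundary endemic equilibrium of the disconnected system with invertible Jacobian. Suppose that $V^i-F^i$ is irreducible in each DFAT region that is reachable from an EAT region.
\begin{itemize}
\item[(a)] If one of these regions has $\rn^i>1$, then for every small $\alpha>0$ the equilibrium $f(\alpha)$ lies outside the nonnegative cone, and $U$ contains no nonnegative equilibrium.
\item[(b)] Otherwise, for every small $\alpha$ the unique equilibrium $f(\alpha)$ in $U$ is nonnegative. It depends continuously on $\alpha$, and $f(0)=EE^0$.
\end{itemize}
\end{corollary}

The proofs did not use that both types of region occur. They therefore also show that the disease free equilibrium and the equilibria with only EAT regions are preserved, provided that their Jacobians are invertible.

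\section{Further consequences}\label{sec:more}

The proof of the criterion is complete. We now deduce the results that accompany it in \cite{KR}.

\subsection{The size of the imported infection}

For a reachable DFAT region $i$, let $d_i$ be the length of a shortest route ending in $i$. Then $d_i\leq r-1$, and $d_i=M_i+1$ in the notation of \cite{KR}. The next statement contains \cite[Lemma 6.5 and Theorem 6.6]{KR}. Unreachable DFAT regions need no discussion, since $x^i(\alpha)$ vanishes identically there.

\begin{proposition}
Under the hypotheses of Theorem \ref{th:kept}, every reachable DFAT region satisfies
\[
x^i(\alpha)=\alpha^{d_i}v^i+o(\alpha^{d_i}),\qquad v^i=\bigl(P(0)^{d_i}\,b(0)\bigr)^i>0 .
\]
If the model is $C^{r-1}$, then the derivatives of $x^i(\alpha)$ at $0$ of order less than $d_i$ vanish, and the derivative of order $d_i$ equals $d_i!\,v^i>0$.
\end{proposition}

\begin{proof}
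In \eqref{eq:routes} there are no terms with $\ell<d_i$, and the terms with $\ell>d_i$ add up to $O(\alpha^{d_i+1})$. The inner sum for $\ell=d_i$ tends to $v^i$, which is positive by Lemma \ref{lem:sign} at $\alpha=0$. For a $C^{r-1}$ model the implicit function $f$ is $C^{r-1}$, and the last claim follows from Taylor's formula.
\end{proof}

\subsection{The case of reducible $V^i-F^i$}

In \cite[Corollary 4.8]{KR}, irreducibility is replaced by a direct inflow into every infected class. This version also follows from \eqref{eq:key}.

\begin{proposition}
Suppose that $u^i=\sum_jC_x^{ij}\hat x^j>0$ in every DFAT region. Then the alternatives (a) and (b) of Corollary \ref{cor:main} hold without any irreducibility assumption.
\end{proposition}

\begin{proof}
Every DFAT region $i$ is reachable, and $x^i(\alpha)/\alpha\to v^i=G^i(0)u^i$ by \eqref{eq:key}. The equalities in \eqref{eq:sub} and \eqref{eq:super} do not need irreducibility. If $\rn^i<1$, the first gives $v^i\geq u^i/c>0$. If $\rn^i>1$, the second gives $(w^i)^Tv^i=-(w^i)^Tu^i/s^i<0$, so $v^i$ has a negative component. Lemma \ref{lem:xz} completes the proof.
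\end{proof}

\subsection{Application to an irreducible connection network}

Suppose that any two regions are joined by paths in both directions, that every $V^i-F^i$ is irreducible, and that all equilibria of the isolated regions have invertible Jacobians. Let region $i$ have $e_i$ endemic equilibria. If all $\rn^i<1$, then all $\prod_i(e_i+1)$ steady states are preserved. Otherwise an endemic steady state is preserved exactly when all regions with $\rn^i>1$ are EAT. Including the disease free state, the number of preserved equilibria is then
\[
1+\prod_{\rn^i>1}e_i\prod_{\rn^i<1}(e_i+1).
\]
In the three-patch HIV model of \cite{KR}, $e_i=1$ when $\rn^i>1$, and $e_i\in\{0,2\}$ when $\rn^i<1$. The possible numbers are therefore $1,2,3,4,9,10$ and $27$, in agreement with \cite[Theorem 7.2]{KR}.

\section{Conclusion}

The persistence criterion rests on the identity \eqref{eq:key}, which expresses the infection in a DFAT region as a linear response to the inflow of infected travelers. The response to a nonzero, nonnegative inflow is positive when $\rn^i<1$ and has a negative component when $\rn^i>1$. Because this holds at each fixed small $\alpha$, regions far from the endemic ones are handled by the same argument as their direct neighbors. Neither the length of the proof nor the required smoothness depends on the number of regions.

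\begin{thebibliography}{99}

\bibitem{BP} A. Berman, R. J. Plemmons, \emph{Nonnegative Matrices in the Mathematical Sciences}, SIAM, Philadelphia, 1994.

\bibitem{carlson} D. Carlson, A note on M-matrix equations, \emph{J. Soc. Indust. Appl. Math.} 11 (1963) 1027--1033.

\bibitem{vdDW} P. van den Driessche, J. Watmough, Reproduction numbers and sub-threshold endemic equilibria for compartmental models of disease transmission, \emph{Math. Biosci.} 180 (2002) 29--48.

\bibitem{gumel} A. B. Gumel, Causes of backward bifurcations in some epidemiological models, \emph{J. Math. Anal. Appl.} 395 (2012) 355--365.

\bibitem{HS} D. Hershkowitz, H. Schneider, Solutions of Z-matrix equations, \emph{Linear Algebra Appl.} 106 (1988) 25--38.

\bibitem{karlin} S. Karlin, J. McGregor, Application of method of small parameters to multi-niche population genetic models, \emph{Theor. Popul. Biol.} 3 (1972) 186--209.

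\bibitem{KPR} D. H. Knipl, P. Pilarczyk, G. R\"ost, Rich bifurcation structure in a two-patch vaccination model, \emph{SIAM J. Appl. Dyn. Syst.} 14 (2015) 980--1017.

\bibitem{KR} D. H. Knipl, G. R\"ost, Large number of endemic equilibria for disease transmission models in patchy environment, \emph{Math. Biosci.} 258 (2014) 201--222; arXiv:1403.8032.

\bibitem{KR16} D. Knipl, G. R\"ost, Spatially heterogeneous populations with mixed negative and positive local density dependence, \emph{Theor. Popul. Biol.} 109 (2016) 6--15.

\bibitem{levin} S. A. Levin, Dispersion and population interactions, \emph{Amer. Natur.} 108 (1974) 207--228.

\bibitem{victory} H. D. Victory, Jr., On nonnegative solutions of matrix equations, \emph{SIAM J. Algebraic Discrete Methods} 6 (1985) 406--412.

\end{thebibliography}

\end{document}
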